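\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Remark}[Th]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\ut}{\underline{t}}

\numberwithin{equation}{section}

\begin{document}

\title[Short Proofs for the Range on Free Products]{Short Proofs of the Limit Theorems for the Range of Random Walks on Free Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gilch showed that the range of a random walk on a free product of graphs grows at a deterministic positive speed. We give a short proof which uses only the Markov property and the strong law of large numbers, and which assumes only that the root is transient. One further estimate yields his other two results: the central limit theorem and the analytic dependence of the speed on the transition probabilities.
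\end{abstract}

\maketitle

\section{Introduction}

Take two Markov chains on countable rooted sets $V_1$ and $V_2$. Their free product is a Markov chain $(X_n)_{n\ge0}$ on the set $V$ of words whose letters come alternately from $V_1$ and $V_2$, the roots being omitted. It starts at the empty word $o$, and in each step a coin decides which of the two chains acts on the end of the word. We study the \emph{range} $\R_n:=|\{X_0,\dots,X_n\}|$ and the \emph{asymptotic range} $\lim_n\R_n/n$.

For a random walk on a group, this limit exists by Kingman's theorem \cite{kingman} and equals the probability of never returning to the starting point; see \cite{guivarch}. A free product of graphs has in general no transitive symmetry, so that argument does not apply as it stands.

Random walks on free products are usually analysed through identities between the generating functions of the product and those of its factors, which go back to \cite{cartwright-soardi,woess86}, among others. Gilch obtained the rate of escape \cite{gilch07} and the entropy \cite{gilch11} in this way, and he settled the case of the range in \cite{gilch22}. His existence proof builds a Markov chain whose states record a letter and a set of visited vertices. It shows that this chain is positive recurrent and combines its ergodic theorem with the results of \cite{gilch07}. More recently, Gilch and Oppelmayer \cite{gilch-oppelmayer} proved a law of large numbers for cone-additive functions, which covers the range and also builds on \cite{gilch07}. Central limit theorems for drift and entropy are given in \cite{gilch25}. These works cut the trajectory at the times when it enters a cone for the last time.

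We reprove the three main theorems of \cite{gilch22} without using any earlier result on free products. Write $G(o,o|z):=\sum_{n\ge0}\P[X_n=o]\,z^n$.

\begin{Th}\label{thm:lln}
If $G(o,o|1)<\infty$, then there is a constant $\rr>0$ such that
$$
\lim_{n\to\infty}\frac{\R_n}{n}=\rr\quad\text{almost surely.}
$$
\end{Th}

In \cite{gilch22} this is proved when $G(o,o|z)$ has radius of convergence greater than $1$. We need that assumption only for the next two theorems. The first of them involves the regeneration times $T_0<T_1<\dots$ of Subsection~\ref{subsec:regeneration}.

\begin{Th}\label{thm:clt}
If $G(o,o|z)$ has radius of convergence greater than $1$, then
$$
\frac{\R_n-n\rr}{\sqrt n}\xrightarrow{\ \mathcal D\ }N(0,\sigma^2),\qquad
\sigma^2=\frac{\E\bigl[(\R_{T_1}-\R_{T_0}-(T_1-T_0)\rr)^2\bigr]}{\E[T_1-T_0]}<\infty.
$$
Moreover, $\sigma^2>0$ if and only if $\P[X_n=x\mid X_0=x]>0$ for some $x\in V$ and $n\geq1$.
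\end{Th}

The formula for $\sigma^2$ also holds with the regeneration times used in \cite{gilch22}; see Remark~\ref{rem:variance}. For the third theorem we keep the transition graphs fixed; Section~\ref{sec:analyticity} gives the precise setting.

\begin{Th}\label{thm:analytic}
Let each positive transition probability be one of finitely many parameters $t_1,\dots,t_d$. Then $\rr$ is a real-analytic function of $(t_1,\dots,t_d)$ near every parameter vector for which $G(o,o|z)$ has radius of convergence greater than $1$.
\end{Th}

We cut the trajectory when it enters a cone for the \emph{first} time and never leaves it again. The pieces are i.i.d.\ and the range is additive along them. To see that they have finite mean length, we count the cuts up to time $n$. This scheme, including the counting argument, is the one used by Lyons, Pemantle and Peres \cite{lpp} for biased walks on Galton--Watson trees. Finding a cut by successive attempts is standard as well; see Sznitman and Zerner \cite{sznitman-zerner}. Almost the same cuts occur in \cite[Section 4]{gilch22}, where they are derived from the positive recurrence mentioned above. Our argument for analyticity follows \cite[Section 5]{gilch22}; compare also Ha\"issinsky, Mathieu and M\"uller \cite{hmm}. What we add is that the scheme can be run directly on a free product. The only estimates it needs are Lemmas~\ref{lem:q} and~\ref{lem:length} for Theorem~\ref{thm:lln}, and Lemma~\ref{lem:deviation} for the other two theorems. No auxiliary Markov chain, boundary convergence, rate of escape or generating function identity is required.

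Section~\ref{sec:free-products} introduces the random walk and proves the first two estimates. Theorems~\ref{thm:lln}, \ref{thm:clt} and~\ref{thm:analytic} are proved in Sections~\ref{sec:existence}, \ref{sec:clt} and~\ref{sec:analyticity}, respectively. Section~\ref{sec:remarks} records two by-products.

\section{Free Products and Random Walks}\label{sec:free-products}

\subsection{Free Products of Graphs}

For $i\in\{1,2\}$, let $V_i$ be a finite or countable set with $|V_i|\ge2$, a root $o_i$ and a transition matrix $(p_i(v,w))_{v,w\in V_i}$. The two sets are disjoint, and every element of $V_i$ can be reached from $o_i$ in the transition graph of $p_i$. Loops are allowed. Put $V_i^\times:=V_i\setminus\{o_i\}$.

The \emph{free product} $V$ consists of the finite words whose letters lie alternately in $V_1^\times$ and $V_2^\times$, including the empty word $o$. The number of letters of $x$ is denoted by $\|x\|$. The \emph{type} $\delta(x)$ is $i$ if the last letter of $x$ lies in $V_i^\times$, and $\delta(o):=0$. The \emph{cone} $C(x)$ is the set of words with prefix $x$.

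\subsection{Random Walks on Free Products}

Fix $\alpha_1,\alpha_2>0$ with $\alpha_1+\alpha_2=1$. Given $i$, every $x\in V$ can be written uniquely as $x=uv$ with $\delta(u)\ne i$ and $v\in V_i$, where $uo_i:=u$. For each $w$ with $p_i(v,w)>0$ there is an \emph{$i$-step} from $uv$ to $uw$, of \emph{weight} $\alpha_ip_i(v,w)$. The random walk starts at $X_0=o$ and takes each available step with probability equal to its weight. The label $i$ is regarded as part of the step; this matters only for loops.

A \emph{path} $\gamma$ is a sequence of consecutive steps. We write $|\gamma|$ for their number and $p(\gamma)$ for the product of their weights. The path of the walk between the times $m$ and $n$ is $X[m,n]$, and the whole trajectory is $X$.

A step is \emph{forward} if it increases the word length. For $x\neq o$, a $\delta(x)$-step from $x$ is called an \emph{exit from $x$}. Let $D_i$ be the first $n\geq1$ such that the $n$-th step of the walk is an $i$-step from $o$, with $D_i:=\infty$ if there is none. Put
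$$
q_i:=\P[D_i=\infty],\qquad q:=\min\{q_1,q_2\},\qquad \beta:=\min_{i}\alpha_i\bigl(1-p_i(o_i,o_i)\bigr)>0 .
$$
We use three immediate consequences of the definitions.

\begin{enumerate}
\item[(F1)] A path can enter $C(x)$ only at $x$, and can leave $C(x)$ only by an exit from $x$.
\item[(F2)] If $\delta(x)\ne i$, then the forward $i$-steps from $x$ have total weight at least $\beta$. In particular, every step of the walk is forward with conditional probability at least $\beta$, given the past.
\item[(F3)] Let $\delta(x)=i$. Start the walk at $x$, kill it at its first exit from $x$, and delete the prefix $x$. The result has the law of the walk started at $o$ and killed at time $D_i$.
\end{enumerate}
Indeed, (F1) holds because a step from $uv$ to $uw$ leaves $u$ unchanged, and (F2) is the case $v=o_i$ of the definition. For (F3), note that deleting the prefix $x$ matches the steps from $xy\in C(x)$ with the steps from $y$, preserving labels and weights. The only exceptions are the exits from $x$ and the $i$-steps from $o$, and both have total weight $\alpha_i$.

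\subsection{Two Basic Estimates}

From now on we assume $G(o,o|1)<\infty$. The first estimate is known \cite[Lemma 2.3]{gilch07}; here is a direct proof.

\begin{Lemma}\label{lem:q}
We have $q>0$.
\end{Lemma}
\begin{proof}
With positive probability the walk never returns to $o$. It then makes only one step from $o$, so $D_1$ or $D_2$ is infinite. Hence $q_j>0$ for some $j$. Let $i\neq j$. By (F2) and (F3), with probability at least $\beta q_j$ the first step is a forward $j$-step and there is never an exit from its endpoint. In that case the walk does not return to $o$, and $D_i=\infty$. Thus $q_i\ge\beta q_j>0$.
\end{proof}

\begin{Lemma}\label{lem:length}
We have $\sup_n\|X_n\|=\infty$ almost surely, and $\E\|X_n\|\ge\beta qn$ for all $n$.
\end{Lemma}
\begin{proof}
Given the past, the next $k$ steps are all forward with probability at least $\beta^k$. So the walk almost surely makes $k$ consecutive forward steps at some time, which proves the first claim.

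Call a forward step \emph{final} if it is never followed by an exit from its endpoint. By (F2) and (F3), each step is final with probability at least $\beta q$. By (F1), the endpoints of the final steps made up to time $n$ are non-empty prefixes of $X_n$ of strictly increasing lengths. So there are at most $\|X_n\|$ such steps, and we take expectations.
\end{proof}

\section{Existence of the Asymptotic Range}\label{sec:existence}

We first cut the trajectory into i.i.d.\ blocks and then show that their mean length is finite.

\subsection{Regeneration Times}\label{subsec:regeneration}

A time $n$ is \emph{fresh} if $\delta(X_n)=1$ and $X_n\notin\{X_0,\dots,X_{n-1}\}$. It is a \emph{regeneration time} if, in addition, the walk never makes an exit from $X_n$. By (F1),
\begin{equation}\label{eq:cut}
n\text{ is a regeneration time}\quad\Longrightarrow\quad \bigl(X_m\in C(X_n)\iff m\ge n\bigr).
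\end{equation}
Let $N_n$ be the number of fresh times up to time $n$. All prefixes of $X_n$ have been visited by then, and every second one has type $1$. Hence
\begin{equation}\label{eq:fresh}
N_n\ge(\|X_n\|-1)/2 .
\end{equation}
By Lemma~\ref{lem:length}, there are almost surely infinitely many fresh times.

\begin{Lemma}\label{lem:attempts}
There are almost surely infinitely many regeneration times.
\end{Lemma}
\begin{proof}
Fix $m\ge0$ and let $S_1$ be the first fresh time $\ge m$. Given $S_j$, let $S_j+\Delta_j$ be the time at which the first exit from $X_{S_j}$ is completed. If $\Delta_j<\infty$, let $S_{j+1}$ be the first fresh time $\ge S_j+\Delta_j$. By the strong Markov property and (F3), the conditional law of $\Delta_j$ given $X[0,S_j]$ is the law of $D_1$. Since $q_1>0$, there is almost surely an index $J$ with $\Delta_J=\infty$. Then $S_J\geq m$ is a regeneration time.
\end{proof}

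Let $T_0<T_1<\dots$ be the regeneration times. For $k\ge1$, the \emph{block} $B_k$ is the path $X[T_{k-1},T_k]$ with the prefix $X_{T_{k-1}}$ deleted. Let $\rho(\gamma)$ be the number of distinct vertices of a path $\gamma$ other than its starting point. By \eqref{eq:cut},
\begin{equation}\label{eq:additive}
\tau_k:=T_k-T_{k-1}=|B_k|,\qquad \rho_k:=\R_{T_k}-\R_{T_{k-1}}=\rho(B_k),
\end{equation}
and $1\le\rho_k\le\tau_k$.

\begin{Ex}
Let $a\in V_1^\times$ and $b,c\in V_2^\times$. Suppose that the walk visits $o,a,ab,aba,ab,ac,aca$ and never makes an exit from $aca$. The first fresh times are $1,3,6$, and the fourth step is an exit from $aba$. So $T_0=1$, $T_1=6$ and $B_1=(o,b,ba,b,c,ca)$, with $\tau_1=5$ and $\rho_1=4$.
\end{Ex}

Fresh times are defined in the same way for any path $\gamma=(x_0,\dots,x_n)$ starting at $o$. Let $\Gamma_k$ be the set of such paths for which $n$ is fresh and exactly $k+1$ fresh times $m\le n$ have the property that $\gamma$ contains no exit from $x_m$. Let $\calB$ be the set of paths in $\Gamma_0$ that contain no $1$-step from $o$. Finally, put $\Q:=\P[\,\cdot\mid D_1=\infty]$.

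\begin{Prop}\label{prop:iid}
The blocks $B_1,B_2,\dots$ are i.i.d., take values in $\calB$, and satisfy
$$
\P[B_1=\gamma]=\Q\bigl[X[0,T_0]=\gamma\bigr]=p(\gamma)\qquad\text{for }\gamma\in\calB.
$$
\end{Prop}
\begin{proof}
If $n$ is a regeneration time, then by \eqref{eq:cut} none of $X_0,\dots,X_{n-1}$ is visited again. So a fresh time $m\le n$ is a regeneration time exactly when $X[0,n]$ contains no exit from $X_m$. It follows that $X[0,T_k]$ lies in $\Gamma_k$ and determines $B_1,\dots,B_k$. It also follows that, for $\gamma=(x_0,\dots,x_n)\in\Gamma_k$,
$$
\bigl\{X[0,T_k]=\gamma\bigr\}=\bigl\{X[0,n]=\gamma,\text{ and there is no exit from $x_n$ after time $n$}\bigr\}.
$$
Let $Y_k$ be the trajectory from time $T_k$ on, with the prefix $X_{T_k}$ deleted. The Markov property at time $n$ and (F3) give, for every measurable set $A$ of infinite paths,
\begin{equation}\label{eq:product}
\P\bigl[X[0,T_k]=\gamma,\ Y_k\in A\bigr]=p(\gamma)\,\P[D_1=\infty,\ X\in A]=p(\gamma)\,q_1\,\Q[X\in A].
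\end{equation}
Thus $Y_k$ is independent of $X[0,T_k]$ and is distributed as $X$ under $\Q$. By \eqref{eq:cut}, a time $m\geq1$ is a regeneration time of $Y_k$ if and only if $T_k+m$ is one of $X$. So $B_{k+1}$ is the part of $Y_k$ up to its first regeneration time. Hence the blocks are i.i.d., with the law of $X[0,T_0]$ under $\Q$.

The walk does not visit $o$ after time $T_0$, so $D_1=\infty$ if and only if $X[0,T_0]\in\calB$. By \eqref{eq:product}, each $\gamma\in\calB$ therefore has $\Q$-probability $p(\gamma)q_1/q_1=p(\gamma)$.
\end{proof}

\subsection{The Law of Large Numbers}

\begin{Lemma}\label{lem:mean}
We have $\mu:=\E[\tau_1]<\infty$.
\end{Lemma}
\begin{proof}
Let $\nu_n\le n$ be the number of regeneration times up to time $n$. The strong law of large numbers gives $T_k/k\to\mu\in[1,\infty]$. Hence $\nu_n/n\to1/\mu$ almost surely, and $\E[\nu_n]/n\to1/\mu$ by bounded convergence. By the Markov property and (F3), a fresh time is a regeneration time with conditional probability $q_1$. With \eqref{eq:fresh} and Lemma~\ref{lem:length} we get
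$$
\E[\nu_n]=q_1\E[N_n]\ge q_1(\beta qn-1)/2 .
$$
So $1/\mu\ge\beta q^2/2>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
By \eqref{eq:additive}, Proposition~\ref{prop:iid} and the strong law of large numbers, $T_k/k\to\mu$ and $\R_{T_k}/k\to\E[\rho_1]\in[1,\mu]$ almost surely. For $T_k\le n<T_{k+1}$ we have
$$
\frac{\R_{T_k}}{T_{k+1}}\le\frac{\R_n}{n}\le\frac{\R_{T_{k+1}}}{T_k}.
$$
Since $\mu<\infty$, both bounds converge almost surely to
\begin{equation}\label{eq:formula}
\rr:=\frac{\E[\rho_1]}{\E[\tau_1]}=\frac{\sum_{\gamma\in\calB}\rho(\gamma)\,p(\gamma)}{\sum_{\gamma\in\calB}|\gamma|\,p(\gamma)}\in(0,1].
\end{equation}
This proves the theorem.
\end{proof}

\section{Central Limit Theorem}\label{sec:clt}

In this section $G(o,o|z)$ has radius of convergence greater than $1$. We show that $\tau_1$ then has an exponential moment. If $D_i=n+1$, then $X_n=o$. Hence, for $z>0$,
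$$
\xi_i(z):=\E\bigl[z^{D_i};\,D_i<\infty\bigr]\le z\,G(o,o|z).
$$
By dominated convergence, $\xi(z):=\max_i\xi_i(z)$ tends to $1-q<1$ as $z\downarrow1$. So we can fix $z>1$ such that
$$
\xi(z)<1\qquad\text{and}\qquad\theta:=z\bigl(1-\beta+\beta\xi(z)\bigr)<1 .
$$
We also fix $s\in(0,1)$ with $\theta+sz<1$.

\begin{Lemma}\label{lem:deviation}
We have $M:=\sum_{n\ge0}z^n\,\E\bigl[s^{\|X_n\|}\bigr]<\infty$.
\end{Lemma}
\begin{proof}
Call a path a \emph{failure} if it is either a single step that is not forward, or a forward step to some $y$ followed by a path that ends with its first exit from $y$. Give each failure $\gamma$ the mass $p(\gamma)z^{|\gamma|}$. Let $b\ge\beta$ be the total weight of the forward steps from a vertex $x$. By (F3), the failures starting at $x$ have total mass at most $z(1-b)+zb\,\xi(z)\le\theta$. Give each forward step the mass $sz$ times its weight. Then the failures and forward steps starting at $x$ together have mass at most $\theta+sz$.

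Now let $\gamma$ be a finite path from $o$ to $y$, and cut it into pieces from left to right. If the remaining path begins with a failure, remove that failure; otherwise remove one step. A step removed in the second case is forward, and $\gamma$ contains no later exit from its endpoint. As in Lemma~\ref{lem:length}, there are at most $\|y\|$ such steps. So $p(\gamma)z^{|\gamma|}s^{\|y\|}$ is at most the product of the masses of the pieces. Summing over all $\gamma$ according to the number $j$ of pieces gives $M\le\sum_{j\ge0}(\theta+sz)^j<\infty$.
\end{proof}

\begin{Prop}\label{prop:tail}
There is $\lambda>1$ with $\E[\lambda^{\tau_1}]<\infty$.
\end{Prop}
\begin{proof}
Take $S_j$, $\Delta_j$ and $J$ from the proof of Lemma~\ref{lem:attempts}, with $m=0$, and put $\Lambda:=\sum_{j<J}\Delta_j$. Then
$$
\E[z^\Lambda]=\sum_{j\ge0}\xi_1(z)^j\,q_1<\infty .
$$
Every fresh time before $S_J$ lies in one of the intervals $[S_j,S_j+\Delta_j)$ with $j<J$. Since $T_0\le S_J$, the event $T_0>n$ implies $N_n\le\Lambda$, and hence $\|X_n\|\le2\Lambda+1$ by \eqref{eq:fresh}. For $\varepsilon>0$, Markov's inequality and Lemma~\ref{lem:deviation} now give
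\begin{align*}
\P[T_0>n]&\le\P[\Lambda>\varepsilon n]+\P\bigl[\|X_n\|\le2\varepsilon n+1\bigr]\\
&\le\E[z^\Lambda]\,z^{-\varepsilon n}+Ms^{-1}(zs^{2\varepsilon})^{-n}.
\end{align*}
This decays exponentially if $\varepsilon$ is so small that $zs^{2\varepsilon}>1$. Finally, Proposition~\ref{prop:iid} gives $\P[\tau_1>n]=\Q[T_0>n]\le\P[T_0>n]/q_1$.
\end{proof}

We use Anscombe's theorem \cite[Chapter 1, Theorem 3.1]{gut} in the following form. Let $L_1,L_2,\dots$ be i.i.d.\ with mean $0$ and finite variance, and let $k(n)$ be random indices such that $k(n)/n\to c\in(0,\infty)$ in probability. Then $n^{-1/2}\sum_{k\le k(n)}L_k$ converges in law to $N(0,c\,\E[L_1^2])$.

\begin{proof}[Proof of Theorem \ref{thm:clt}]
The variables $L_k:=\rho_k-\rr\tau_k$ are i.i.d. They have mean $0$ by \eqref{eq:formula}, and finite variance because $|L_k|\le\tau_k$. Put $k(n):=\max\{\nu_n-1,0\}$, so that $k(n)/n\to1/\mu$ almost surely. For $n\ge T_0$ we have $T_{k(n)}\le n<T_{k(n)+1}$, and therefore
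$$
\Bigl|\R_n-n\rr-\sum_{k\le k(n)}L_k\Bigr|\le|\R_{T_0}-\rr T_0|+\tau_{k(n)+1}.
$$
Since $\E[\tau_1^2]<\infty$, the Borel--Cantelli lemma gives $\tau_k/\sqrt k\to0$ almost surely. So the right-hand side is $o(\sqrt n)$ almost surely. Anscombe's theorem yields the stated convergence, with $\sigma^2=\E[L_1^2]/\mu$.

If no path repeats a vertex, then $\rho_k=\tau_k$, so $\rr=1$ and $\sigma^2=0$. Conversely, let $\sigma^2=0$. Then $\rho(\gamma)=\rr|\gamma|$ for every $\gamma\in\calB$. A forward $2$-step from $o$ followed by a forward $1$-step is a path in $\calB$ with $\rho(\gamma)=|\gamma|=2$. Hence $\rr=1$, and almost surely every step after time $T_0$ leads to a new vertex.

Suppose that some path nevertheless repeats a vertex. As every word can be reached from $o$, there is such a path $\gamma$ starting at $o$, and we stop it at its first repetition. It then contains only one step from $o$, say a $j$-step. By (F3) it can be copied at every vertex of type $i\neq j$. By (F2) and the Markov property, the walk therefore repeats a vertex within the next $|\gamma|+1$ steps with conditional probability at least $\beta p(\gamma)$, whatever its past. So it almost surely repeats vertices infinitely often, a contradiction.
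\end{proof}

\begin{Remark}\label{rem:variance}
In \cite{gilch22} there are no loops, a letter $g_0\in V_1^\times$ with $p_1(o_1,g_0)>0$ is fixed, and only those $T_k$ are used for which $X_{T_k}$ ends in $g_0$. For $k\ge1$ this means that the endpoint of $B_k$ ends in $g_0$, which has positive probability. The piece between two such times is thus distributed as the concatenation of $B_1,\dots,B_K$, where $K$ is a geometric stopping time. Wald's identities give
$$
\E\Bigl[\sum_{k\le K}\tau_k\Bigr]=\E[K]\,\mu,\qquad\E\Bigl[\Bigl(\sum_{k\le K}L_k\Bigr)^2\Bigr]=\E[K]\,\E[L_1^2].
$$
So both choices of regeneration times give the same value in the formula for $\sigma^2$.
\end{Remark}

\section{Analyticity of the Asymptotic Range}\label{sec:analyticity}

Fix the transition graphs on $V_1$ and $V_2$, and assign to each edge $(v,w)$ an index $\eta(v,w)\in\{1,\dots,d\}$. Let $\mathcal P$ be the set of $\ut=(t_1,\dots,t_d)\in(0,1)^d$ for which the equations $\alpha_ip_i(v,w)=t_{\eta(v,w)}$, for all edges of both graphs, define a random walk as in Section~\ref{sec:free-products}. Let $\ut^0\in\mathcal P$ be a vector for which $G(o,o|z)$ has radius of convergence greater than $1$. Theorem~\ref{thm:analytic} asserts that, for $\ut\in\mathcal P$ near $\ut^0$, the number $\rr(\ut)$ exists and is given by a convergent power series in $\ut-\ut^0$.

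\begin{proof}[Proof of Theorem \ref{thm:analytic}]
The set $\calB$ does not depend on $\ut$, and the weight $p_{\ut}(\gamma)$ of a path is a monomial in $\ut$ of degree $|\gamma|$. By Proposition~\ref{prop:tail} we can choose $\zeta>1$ such that, at $\ut^0$,
$$
G(o,o|\zeta)<\infty\qquad\text{and}\qquad\sum_{\gamma\in\calB}|\gamma|\,\zeta^{|\gamma|}\,p_{\ut^0}(\gamma)=\E[\tau_1\zeta^{\tau_1}]<\infty .
$$
On the polydisc $U:=\{\ut\in\mathbb C^d:|t_j|<\zeta t_j^0\text{ for all }j\}$, which contains $\ut^0$, every path satisfies $|p_{\ut}(\gamma)|\le\zeta^{|\gamma|}p_{\ut^0}(\gamma)$. Summing over the paths from $o$ to $o$ shows that $G(o,o|1)<\infty$ for each $\ut\in U\cap\mathcal P$. So $\rr(\ut)$ exists there and is given by \eqref{eq:formula}. Since $\rho(\gamma)\le|\gamma|$, the same bound shows that both series in \eqref{eq:formula} converge uniformly on $U$, and hence are holomorphic. The denominator equals $\mu\ge1$ at $\ut^0$, so the quotient is holomorphic near $\ut^0$.
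\end{proof}

\section{Remarks}\label{sec:remarks}

The rate of escape, an ingredient of the proof in \cite{gilch22}, is a by-product here. The increment $\|X_{T_k}\|-\|X_{T_{k-1}}\|$ is the word length of the endpoint of $B_k$, and lies between $1$ and $\tau_k$. Between $T_{k-1}$ and $T_k$ the word length varies by at most $\tau_k$, which is $o(k)$ almost surely by Lemma~\ref{lem:mean}. So $\|X_n\|/n$ converges almost surely to a positive constant, as first shown in \cite{gilch07}.

The variance $\sigma^2$ is also analytic in the setting of Section~\ref{sec:analyticity}. Indeed, it equals $(\E[\rho_1^2]-2\rr\E[\rho_1\tau_1]+\rr^2\E[\tau_1^2])/\mu$. Each expectation is a series over $\calB$ with coefficients at most $|\gamma|^2$, and such a series converges uniformly on $U$ after a slight decrease of $\zeta$.

\end{document}
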